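\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pp}{\mathrm{pp}}
\DeclareMathOperator{\sinc}{sinc}

\title{Sign and rigidity of the plane-parallel albedo bias for a three-dimensional cloud model with multiple scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the three-dimensional radiative transfer equation in a cloud layer whose density is periodic, or random and statistically homogeneous, in the horizontal variables. It has long been expected, on the basis of simulations and approximate models, that replacing such a layer by a uniform slab of the same mass overestimates its albedo. We prove that, under diffuse illumination, the uniform slab has the largest albedo and the smallest transmittance. The result holds for every phase function, every single scattering albedo and every density of finite mean, and it extends to a bound which accounts for partial cloud cover. For positive scattering kernels, equality holds only for horizontally uniform layers. We also show that the average over the directions of incidence is essential: for forward scattering and any fixed position of the sun, some cloud is brighter than the uniform slab.
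\end{abstract}

\noindent\textit{MSC}: 85A25, 35Q49, 35B51, 86A10

\section{Introduction}

Clouds account for a large part of the sunlight that the Earth returns to space, so a systematic error in their reflectivity affects the whole energy budget of a climate model. Their water is distributed very unevenly, on scales far below the size of a grid cell. The simplest way to compute their albedo is to spread the water of the cell into a uniform horizontal slab. Simulations going back to \cite{McKeeCox,DGLSA} indicate that this makes clouds too bright. The excess is called the \emph{plane-parallel albedo bias}, and it is of the order of ten per cent even for marine stratocumulus, see \cite{Cahalan1,Cahalan2} and the review \cite{DM10}.

Light in a heterogeneous cloud can be described at several levels of detail. The crudest model ignores scattering and retains only the attenuation along straight lines. The independent column approximation includes scattering, but treats each vertical column as an infinite slab, so that no light passes from one column to another. The diffusion approximation allows horizontal transport, but it requires an optically thick medium and breaks down near cloud edges and in the clear air between clouds. All three are simplifications of the three-dimensional radiative transfer equation, a linear Boltzmann equation. The usual explanations of the bias belong to the simplified models. To our knowledge it has remained open whether the bias has a sign for the transfer equation itself, see Section~\ref{sec:lit}.

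In this paper we answer this question. Consider a layer of fixed composition and arbitrary density above a black surface, and let $\tau$ be its mean optical depth. Let $R$ and $T$ be its albedo and transmittance under diffuse illumination. The number $R$ is also known as the spherical albedo, since it is the fraction of sunlight reflected by a planet covered with randomly oriented copies of the layer. We prove in Theorem~\ref{thm:main} that
\begin{equation}\label{eq:intro}
R\le R_{\pp}(\tau),\qquad T\ge T_{\pp}(\tau),
\end{equation}
where the right-hand sides refer to the uniform slab. No smallness, regularity or separation of scales is assumed. The density may vanish or be unbounded, the scattering may be anisotropic, and the medium may absorb. In the presence of absorption the two inequalities are different statements. The theorem also contains a version of \eqref{eq:intro} for broken clouds, in which the cloud cover seen from each direction is taken into account.

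When the scattering kernel is positive, we show in Theorem~\ref{thm:rigid} that equality in either inequality forces the density to depend on the height alone. Thus every horizontal variation of the density strictly lowers the spherical albedo.

One might hope for the same conclusion for each position of the sun separately. We prove in Theorem~\ref{thm:beam} that this is false for \emph{every} position of the sun, for a class of forward scattering laws which includes the Henyey--Greenstein functions commonly used for clouds.

Mathematically, the difficulty is that the radiance depends on the density through scattering paths of every length. These paths leave the cloud and enter it again, and the horizontal mean of the radiance satisfies no closed equation. We therefore do not average at fixed height. For each direction separately, we order the cloud material from the brightest to the darkest, and we use the accumulated optical mass as a new depth variable. The flux that can enter a superlevel set of the radiance is limited by the flux entering the layer. This turns the three-dimensional equation into a one-dimensional integral inequality. We then test the inequality against the derivative of a solution of the slab problem, which has a sign. The outcome is an exact formula for the bias as the integral of a non-negative quantity. The proofs are self-contained.

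The case of a reflecting ground is left open. We also make no statement about polarized light, or about the sign of the bias in the absorbed fraction $1-R-T$.

\subsection{Earlier results on related models}\label{sec:lit}

Without scattering, the bound on $T$ is Jensen's inequality for the exponential function, see for example \cite{DM04}. In the independent column approximation, the bound on $R$ is Jensen's inequality for the function $R_{\pp}$, whose concavity is usually read off from two-stream formulas or from computations. This is the basis of the estimates and corrections in \cite{Cahalan1,Barker}. For diffusion without absorption, Davis and Marshak \cite{DM01} express the change in transmittance through the covariance of density and flux, and explain it by the channeling of light through the thin parts of the cloud. In that model the conductivity is inversely proportional to the density, and the sign corresponds to the classical harmonic mean bound for an effective conductivity. These are the closest results to \eqref{eq:intro} that we know.

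For the full equation the evidence has been numerical, see \cite{Cahalan2,DM10}. Simulations also show that horizontal transport cannot be neglected, and that its effect depends strongly on the solar angle \cite{Singer}. In particular, the independent column argument does not give an inequality for the true albedo.

The same question arises in the theory of particle transport in random media, where the uniform slab is called the atomic mix approximation \cite{Pomraning}. Homogenization theory treats the limit of rapidly oscillating coefficients \cite{DumasGolse}. Our result gives the sign of the error at every correlation length, provided that only the density fluctuates. For mixtures of a scatterer and an absorber, simulations show that the reflection can instead grow with the size of the heterogeneities \cite{Larmier}.

Our method has two antecedents outside transport theory. The comparison of integrals of decreasing rearrangements was developed for elliptic and parabolic equations in \cite{Talenti,Bandle,ALT}, and for nonlocal diffusion in \cite{VV}. There the geometric input is the isoperimetric inequality, whose place is taken here by a balance along rays. The use of the derivative of a one-dimensional solution as a positive multiplier is analogous to the principle that monotone solutions of variational problems are minimizers, see \cite{AAC,CEF}.

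\section{The physical model, the cloud field and the boundary conditions}

\subsection{The transfer equation}

The layer is $\R^2\times(0,H)$, with horizontal variable $x$ and depth $z$ increasing downwards. A direction of propagation is written $\omega=(\omega_h,\mu)\in\Sp$, so that light travels downwards when $\mu>0$. We denote by $d\omega$ the uniform probability measure on $\Sp$ and by $\langle\cdot,\cdot\rangle$ the corresponding scalar product. Note that $\int_{\mu>0}\mu\,d\omega=1/4$. Directions with $\mu=0$ form a null set and are disregarded throughout.

At a fixed wavelength the radiance $I(x,z,\omega)$ satisfies, see \cite{Chandra},
\begin{equation}\label{eq:rte}
\omega\cdot\nabla I=\sigma\,(KI-I),\qquad Kf(\omega):=\varpi\int_{\Sp}p(\omega\cdot\omega')f(\omega')\,d\omega'.
\end{equation}
The extinction coefficient $\sigma(x,z)\ge0$ is proportional to the density of the cloud. The single scattering albedo $\varpi\in[0,1]$ is the probability that a photon survives a collision. The phase function $p:[-1,1]\to[0,\infty)$ is measurable and satisfies $\int p(\omega\cdot\omega')\,d\omega'=1$. Both $\varpi$ and $p$ are properties of the material and do not depend on the position.

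The operator $K$ preserves positivity, satisfies $K1=\varpi$ and commutes with the reflection $\omega\mapsto-\omega$. It is a self-adjoint contraction on $L^2(\Sp)$.

\subsection{Geometry of the Cloud Field and Illumination}

We treat periodic and random clouds together. Let $(X,\Pb)$ be a probability space with a jointly measurable, measure preserving action of $\R^2$, written $\xi\mapsto\xi+x$. We write $\E$ for the mean over $X$. A \emph{cloud field} is a measurable function $\sigma:X\times[0,H]\to[0,\infty)$ whose mean optical depth
\[
\tau:=\E\int_0^H\sigma(\cdot,z)\,dz
\]
is positive and finite. Its realizations are the functions $\sigma_\xi(x,z):=\sigma(\xi+x,z)$. For a periodic cloud, $X$ is a torus and $\E$ is the horizontal average. Ergodicity is not assumed. The \emph{optical mass} is the measure
\[
dM:=\sigma\,d\Pb\,dz\quad\text{on }X\times[0,H],
\]
whose total mass is $\tau$.

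A ray with direction $\omega$ has slope $v=v(\omega):=\omega_h/\mu\in\R^2$. We denote the restriction of a function to such rays by
\[
f^\sharp(\xi,z,\omega):=f(\xi+zv,z,\omega).
\]
Since the action preserves $\Pb$, we have $\E f^\sharp(\cdot,z,\omega)=\E f(\cdot,z,\omega)$. The optical length of a ray is $t_\omega/|\mu|$, where
\[
t_\omega(\xi):=\int_0^H\sigma^\sharp(\xi,z,\omega)\,dz,\qquad t_{-\omega}=t_\omega,\qquad \E t_\omega=\tau .
\]
The layer is lit from above by isotropic radiation of unit intensity, and no light enters from below.

\begin{defn}[Radiance]\label{def:sol}
A bounded measurable function $I$ on $X\times[0,H]\times\Sp$ is a radiance for $\sigma$ if, for every $\omega$ and almost every $\xi$,
\begin{enumerate}
\item[1)] $I^\sharp(\xi,\cdot,\omega)$ is absolutely continuous on $[0,H]$ and $\mu\,\partial_zI^\sharp=\sigma^\sharp\,(KI-I)^\sharp$;
\item[2)] $I^\sharp(\xi,0,\omega)=1$ if $\mu>0$, and $I^\sharp(\xi,H,\omega)=0$ if $\mu<0$.
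\end{enumerate}
\end{defn}

The albedo and the transmittance are the outgoing fluxes divided by the incoming flux:
\begin{equation}\label{eq:RT}
R:=4\int_{\mu<0}|\mu|\,\E I(\cdot,0,\omega)\,d\omega,\qquad
T:=4\int_{\mu>0}\mu\,\E I(\cdot,H,\omega)\,d\omega .
\end{equation}
By the reciprocity principle \cite{Case}, $I(\xi,z,\omega)$ is also the probability that a photon released at $(\xi,z)$ with direction $-\omega$ leaves through the top. The albedo for a collimated beam with downward direction $\omega_0$ is therefore
\begin{equation}\label{eq:beam}
r(\omega_0):=\E I(\cdot,0,-\omega_0),
\end{equation}
and we take \eqref{eq:beam} as its definition. Then $R$ is the average of $r$ weighted by the incident flux.

\section{Balance Equations}

The following identities are the only information on the three-dimensional equation that enters the proof of \eqref{eq:intro}, apart from the boundary conditions and the bounds $0\le I\le1$.

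\begin{lem}\label{lem:balance}
Let $I$ be bounded and measurable and satisfy condition 1) of Definition~\ref{def:sol}. Fix $\omega$ and omit it from the notation. For every $\Phi\in C^1(\R)$,
\begin{equation}\label{eq:balance}
\mu\,\E\big[\Phi(I(\cdot,H))-\Phi(I(\cdot,0))\big]=\int\Phi'(I)\,(KI-I)\,dM .
\end{equation}
Moreover, if $s\in\R$ and $\chi$ is a measurable function with $\one_{\{I>s\}}\le\chi\le\one_{\{I\ge s\}}$, then
\begin{equation}\label{eq:level}
\mu\,\E\big[(I(\cdot,H)-s)_+-(I(\cdot,0)-s)_+\big]=\int\chi\,(KI-I)\,dM .
\end{equation}
\end{lem}

\begin{proof}
Along almost every ray, $\mu\,\partial_z\Phi(I^\sharp)=(\sigma\,\Phi'(I)(KI-I))^\sharp$. The right-hand side is integrable because $\tau<\infty$. We integrate in $z$ and $\xi$, and use the invariance of $\Pb$ at each depth, to get \eqref{eq:balance}.

The derivative of an absolutely continuous function vanishes almost everywhere on each of its level sets. Hence $\partial_z(I^\sharp-s)_+=\chi^\sharp\,\partial_zI^\sharp$ almost everywhere, whatever the values of $\chi$ on $\{I=s\}$. The same integration gives \eqref{eq:level}.
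\end{proof}

\section{Existence and Uniqueness of the Radiance}

\subsection{The three-dimensional problem}

The construction is the classical expansion in orders of scattering. We include it because $\sigma$ is only integrable and may vanish.

\begin{prop}\label{prop:exist}
Every cloud field has a radiance $I$ with $0\le I\le1$. For every $\omega$, any two radiances agree along almost every ray.
\end{prop}

\begin{proof}
Put $t(z_1,z_2):=\int_{z_1}^{z_2}\sigma^\sharp\,dz$. On a ray with $t_\omega(\xi)<\infty$, conditions 1) and 2) are equivalent to
\begin{equation}\label{eq:duhamel}
I^\sharp(z)=
\begin{cases}
\displaystyle e^{-t(0,z)/\mu}+\frac1\mu\int_0^z e^{-t(z',z)/\mu}\,(\sigma S)^\sharp(z')\,dz', &\mu>0,\\[3mm]
\displaystyle \frac1{|\mu|}\int_z^H e^{-t(z,z')/|\mu|}\,(\sigma S)^\sharp(z')\,dz', &\mu<0,
\end{cases}
\end{equation}
with $S=KI$. On the remaining rays we set $I=0$. The right-hand side of \eqref{eq:duhamel} is increasing in $S$, and it lies in $[0,1]$ when $S$ does. The iterates starting from $I=0$ therefore increase to a solution with values in $[0,1]$.

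Let $u$ be the difference of two radiances. Its incoming values vanish, so \eqref{eq:balance} with $\Phi(u)=u^2$, integrated over $\omega$, gives $\int\langle u,u-Ku\rangle\,dM\le0$. Since $K$ is a contraction,
\[
\langle u-Ku,u-Ku\rangle\le2\langle u,u-Ku\rangle .
\]
Thus $\sigma(Ku-u)=0$ almost everywhere, and for almost every $\omega$ the function $u$ vanishes along almost every ray. It follows that $Ku(\cdot,\omega)=0$ $M$-almost everywhere for every $\omega$, and \eqref{eq:duhamel} extends the conclusion to every $\omega$.
\end{proof}

\subsection{The one-dimensional comparison problem}

Let $c:\Sp\to(0,1]$ be an even measurable function, which will be a bound for the cloud cover, and put
\[
\nu(\omega):=c(\omega)\,\mu .
\]
A reader interested only in \eqref{eq:intro} may take $c\equiv1$. We consider the problem
\begin{equation}\label{eq:1d}
\nu J'=KJ-J\ \text{ on }[0,\tau],\qquad J(0,\omega)=1\ \text{ for }\mu>0,\qquad J(\tau,\omega)=0\ \text{ for }\mu<0,
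\end{equation}
where $J=J(m,\omega)$ and the prime denotes $\partial_m$.

\begin{lem}\label{lem:1d}
Problem \eqref{eq:1d} has a solution with $0\le J\le1$, and every bounded solution agrees with it for almost every $\omega$. For each $\omega$ the function $J(\cdot,\omega)$ is of class $C^1$ and non-increasing. If $\varpi>0$ and $p>0$ almost everywhere, then $J'(\cdot,\omega)<0$ on $[0,\tau]$.
\end{lem}

\begin{proof}
For both signs of $\nu$, problem \eqref{eq:1d} is equivalent to
\begin{equation}\label{eq:1dmild}
J(m,\omega)=\int_0^\infty e^{-y}\,S(m-\nu y,\omega)\,dy,\qquad
S(m,\omega):=\begin{cases}1,&m<0,\\ KJ(m,\omega),&0\le m\le\tau,\\ 0,&m>\tau.\end{cases}
\end{equation}
If $J$ is non-increasing in $m$ with values in $[0,1]$, then $S$ has the same properties on the whole line, and so does the integral in \eqref{eq:1dmild}. The iterates starting from $J=0$ increase to a solution with these properties. Each $J(\cdot,\omega)$ is Lipschitz, so $KJ$ is continuous in $m$ by dominated convergence. The equation then gives $J(\cdot,\omega)\in C^1$. Uniqueness follows from the energy argument of Proposition~\ref{prop:exist}.

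Now let $\varpi>0$ and $p>0$ almost everywhere. By \eqref{eq:1dmild}, $J(0,\omega)<1$ for $\mu<0$ and $J(\tau,\omega)>0$ for $\mu>0$. Hence the jumps of $S$ at the two endpoints,
\[
\delta_0:=1-KJ(0,\omega),\qquad \delta_\tau:=KJ(\tau,\omega),
\]
are positive for every $\omega$. The functions $S-\delta_0\one_{\{m<0\}}$ and $S+\delta_\tau\one_{\{m>\tau\}}$ are still non-increasing. Therefore $J-\delta_0e^{-m/\nu}$ is non-increasing if $\nu>0$, and $J+\delta_\tau e^{-(\tau-m)/|\nu|}$ is non-increasing if $\nu<0$. In both cases $J'<0$.
\end{proof}

We associate with \eqref{eq:1d} the quantities
\begin{equation}\label{eq:RcTc}
R_c(\tau):=4\int_{\mu<0}|\nu|\,J(0,\omega)\,d\omega,\qquad
T_c(\tau):=1-4\int_{\mu>0}\nu\,\big(1-J(\tau,\omega)\big)\,d\omega ,
\end{equation}
and we write $R_{\pp}$, $T_{\pp}$ when $c\equiv1$.

We call a cloud field \emph{plane-parallel} if almost every realization is, up to a null set, a function $f_\xi(z)$ of the depth alone with $\int_0^Hf_\xi\,dz=\tau$. The radiance of such a field is $J(\int_0^zf_\xi,\omega)$ with $c\equiv1$. Its albedo and transmittance are thus $R_{\pp}(\tau)$ and $T_{\pp}(\tau)$, whatever the vertical profile. This applies in particular to the uniform slab $\sigma=\tau/H$.

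\section{Sign of the Albedo Bias}\label{sec:main}

We can now state the main result.

\begin{thm}[Comparison with the uniform slab]\label{thm:main}
Let $\varpi\in[0,1]$, let $p$ be any phase function, and let $\sigma$ be a cloud field with mean optical depth $\tau$. Then
\[
R\le R_{\pp}(\tau),\qquad T\ge T_{\pp}(\tau).
\]
More generally, if $c:\Sp\to(0,1]$ is even and measurable and
\begin{equation}\label{eq:cover}
\Pb(t_\omega>0)\le c(\omega)\quad\text{for all }\omega,
\end{equation}
then $R\le R_c(\tau)$ and $T\ge T_c(\tau)$.
\end{thm}

The left-hand side of \eqref{eq:cover} is the fraction of rays with direction $\omega$ that meet the cloud. The choice $c\equiv1$ is always admissible, so it suffices to prove the second statement. In Section~\ref{sec:rearr} we derive a one-dimensional inequality for the rearranged radiance, and in Section~\ref{sec:dual} we compare it with \eqref{eq:1d}.

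\subsection{Rearrangement of the radiance}\label{sec:rearr}

For each direction we take the decreasing rearrangement of the radiance with respect to the optical mass, together with its primitive:
\[
I^*(m,\omega):=\inf\big\{s\ge0:\ M(\{I(\cdot,\omega)>s\})\le m\big\},\qquad
U(m,\omega):=\int_0^mI^*(m',\omega)\,dm' .
\]
The function $I^*$ is jointly measurable on $(0,\tau)\times\Sp$, right-continuous in $m$, and takes values in $[0,1]$. The distribution of $I^*(\cdot,\omega)$ under Lebesgue measure equals that of $I(\cdot,\omega)$ under $M$.

We recall the bathtub principle \cite[Theorem 1.14]{LiebLoss}. Let $0<m<\tau$ and $s=I^*(m,\omega)$. If $0\le\chi\le1$ and $\int\chi\,dM=m$, then
\begin{equation}\label{eq:bathtub}
\int\chi\,I(\cdot,\omega)\,dM\le ms+\int\big(I(\cdot,\omega)-s\big)_+\,dM=U(m,\omega).
\end{equation}
Equality holds if and only if $\one_{\{I(\cdot,\omega)>s\}}\le\chi\le\one_{\{I(\cdot,\omega)\ge s\}}$ $M$-almost everywhere. Since
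\[
M(\{I(\cdot,\omega)>s\})\le m\le M(\{I(\cdot,\omega)\ge s\}),
\]
some convex combination of these two indicator functions has integral $m$. We denote it by $\chi_{m,\omega}$.

We encode the mean boundary values of the radiance in two functions $a$ and $b$:
\begin{equation}\label{eq:ab}
\begin{aligned}
&a(\omega):=1, && b(\omega):=1-\frac{1-\E I(\cdot,H,\omega)}{c(\omega)}, &&\text{for }\mu>0,\\
&a(\omega):=\frac{\E I(\cdot,0,\omega)}{c(\omega)}, && b(\omega):=0, &&\text{for }\mu<0 .
\end{aligned}
\end{equation}
The radiance is constant along rays with $t_\omega=0$. By \eqref{eq:cover}, both $a$ and $b$ therefore take values in $[0,1]$.

\begin{lem}\label{lem:ineq}
For every $\omega$ we have
\begin{equation}\label{eq:total}
KU(\tau,\omega)-U(\tau,\omega)=\nu\,(b-a),
\end{equation}
and for every $m\in(0,\tau)$
\begin{equation}\label{eq:defect}
\D(m,\omega):=KU(m,\omega)-U(m,\omega)-\nu\,\big(I^*(m,\omega)-a\big)\ge0 .
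\end{equation}
\end{lem}

\begin{proof}
Since $U(\tau,\omega)=\int I(\cdot,\omega)\,dM$, identity \eqref{eq:total} is \eqref{eq:balance} with $\Phi(I)=I$.

Fix $(m,\omega)$ and put $s=I^*(m,\omega)$. We apply \eqref{eq:level} with $\chi=\chi_{m,\omega}$ and use $\int\chi_{m,\omega}I(\cdot,\omega)\,dM=U(m,\omega)$. This splits $\D$ into a scattering part and an exit part, $\D=\D_{\rm sc}+\D_{\rm ex}$, where
\begin{align}
\D_{\rm sc}&:=\varpi\int_{\Sp}p(\omega\cdot\omega')\Big[U(m,\omega')-\int\chi_{m,\omega}\,I(\cdot,\omega')\,dM\Big]d\omega',\label{eq:Dsc}\\
\D_{\rm ex}&:=\mu\,\E\big[(I(\cdot,H,\omega)-s)_+-(I(\cdot,0,\omega)-s)_+\big]-\nu\,(s-a).\label{eq:Dex}
\end{align}
The bracket in \eqref{eq:Dsc} is non-negative by \eqref{eq:bathtub} for the direction $\omega'$. It remains to show that $\D_{\rm ex}\ge0$.

Let $\mu>0$. Then $I(\cdot,0,\omega)=1$, and $I(\cdot,H,\omega)=1$ with probability at least $1-c$. Since $s\le1$, the first term of \eqref{eq:Dex} is at least
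\[
\mu\big[(1-c)(1-s)-(1-s)\big]=\nu\,(s-1)=\nu\,(s-a).
\]
Let $\mu<0$. Then $I(\cdot,H,\omega)=0$, and $I(\cdot,0,\omega)=0$ on $\{t_\omega=0\}$. Since $s\ge0$, the first term of \eqref{eq:Dex} equals
\[
|\mu|\,\E\big(I(\cdot,0,\omega)-s\big)_+\ \ge\ |\mu|\,\E\big[\one_{\{t_\omega>0\}}\big(I(\cdot,0,\omega)-s\big)\big]\ \ge\ |\mu|\,(ca-cs)=\nu\,(s-a).\qedhere
\]
\end{proof}

\subsection{An exact formula for the bias}\label{sec:dual}

Theorem~\ref{thm:main} follows from $\D\ge0$ and the next statement.

\begin{prop}\label{prop:formula}
Let $J$ be the solution of \eqref{eq:1d}. Then
\begin{align}
R_c(\tau)-R&=4\int_0^\tau\!\!\int_{\Sp}|J'(m,-\omega)|\;\D(m,\omega)\,d\omega\,dm,\label{eq:formR}\\
T-T_c(\tau)&=4\int_0^\tau\!\!\int_{\Sp}|J'(\tau-m,\omega)|\;\D(m,\omega)\,d\omega\,dm .\label{eq:formT}
\end{align}
\end{prop}

\begin{proof}
Put
\[
w:=I^*-J,\qquad G(m):=\int_0^m(Kw-w)\,dm',\qquad \delta a:=a-J(0),\qquad \delta b:=b-J(\tau).
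\]
Integration of \eqref{eq:1d} gives $\int_0^m(KJ-J)\,dm'=\nu\,(J(m)-J(0))$. Subtracting this from \eqref{eq:defect} and \eqref{eq:total} we obtain
\begin{equation}\label{eq:G}
\D=G-\nu w+\nu\,\delta a,\qquad G(0)=0,\qquad G(\tau)=\nu\,(\delta b-\delta a).
\end{equation}
By the boundary conditions, $\delta a=0$ for $\mu>0$ and $\delta b=0$ for $\mu<0$. Comparing \eqref{eq:RT}, \eqref{eq:RcTc} and \eqref{eq:ab} we find
\begin{equation}\label{eq:diffs}
R_c(\tau)-R=4\langle\nu,\delta a\rangle,\qquad T-T_c(\tau)=4\langle\nu,\delta b\rangle .
\end{equation}

Let $\varphi(m,\omega)$ be a bounded solution of the adjoint equation
\begin{equation}\label{eq:adj}
\nu\varphi'=\varphi-K\varphi
\end{equation}
which is $C^1$ and non-increasing in $m$. Boundedness and monotonicity imply $\varphi'\in L^1((0,\tau)\times\Sp)$. All the functions in \eqref{eq:G} are bounded, so the integrals below converge absolutely. We integrate by parts in $m$ and use the symmetry of $K$ and \eqref{eq:adj}:
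\begin{align*}
-\int_0^\tau\langle\varphi',G\rangle\,dm
&=-\langle\varphi(\tau),\nu(\delta b-\delta a)\rangle+\int_0^\tau\langle K\varphi-\varphi,w\rangle\,dm\\
&=-\langle\varphi(\tau),\nu(\delta b-\delta a)\rangle-\int_0^\tau\langle\nu\varphi',w\rangle\,dm .
\end{align*}
The other two terms of $\D$ give
\[
-\int_0^\tau\langle\varphi',-\nu w+\nu\,\delta a\rangle\,dm=\int_0^\tau\langle\nu\varphi',w\rangle\,dm+\langle\varphi(0)-\varphi(\tau),\nu\,\delta a\rangle .
\]
In the sum the unknown function $w$ cancels, and we are left with
\begin{equation}\label{eq:dual}
\int_0^\tau\langle|\varphi'|,\D\rangle\,dm=\langle\varphi(0),\nu\,\delta a\rangle-\langle\varphi(\tau),\nu\,\delta b\rangle .
\end{equation}

We apply \eqref{eq:dual} to the two functions
\[
\varphi_R(m,\omega):=J(m,-\omega),\qquad \varphi_T(m,\omega):=-J(\tau-m,\omega).
\]
Both solve \eqref{eq:adj}; for $\varphi_R$ we use that $\nu$ is odd and that $K$ commutes with $\omega\mapsto-\omega$. Both are non-increasing in $m$ by Lemma~\ref{lem:1d}. We have $\varphi_R(0)=1$ for $\mu<0$ and $\varphi_R(\tau)=0$ for $\mu>0$, so in this case the right-hand side of \eqref{eq:dual} is $\langle\nu,\delta a\rangle$. We have $\varphi_T(0)=0$ for $\mu<0$ and $\varphi_T(\tau)=-1$ for $\mu>0$, so in this case it is $\langle\nu,\delta b\rangle$. In view of \eqref{eq:diffs}, these are \eqref{eq:formR} and \eqref{eq:formT}.
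\end{proof}

\begin{rem}
For $c\equiv1$ the two parts of $\D$ describe two mechanisms of the bias. The term $\D_{\rm ex}$ is positive when a downward ray leaves the layer brighter than some of the cloud material, or an upward ray leaves it darker. The term $\D_{\rm sc}$ is positive when the material which is brightest in one direction is not the brightest in another. Neither happens in a uniform slab, and both lower the albedo.
\end{rem}

\subsection{Consequences for the simplified models}

Since the action on $X$ need not be ergodic, Theorem~\ref{thm:main} contains the convexity properties on which the independent column argument rests.

\begin{cor}
For every $\varpi$ and $p$, the function $R_{\pp}$ is concave and the function $T_{\pp}$ is convex on $(0,\infty)$.
\end{cor}

\begin{proof}
Take $X=\{1,2\}$ with weights $\theta$, $1-\theta$ and the trivial action, and let $\sigma(i,z)=\tau_i/H$. Then $\tau=\theta\tau_1+(1-\theta)\tau_2$ and $R=\theta R_{\pp}(\tau_1)+(1-\theta)R_{\pp}(\tau_2)$. The same holds for $T$, and Theorem~\ref{thm:main} applies.
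\end{proof}

\begin{rem}
If $c$ is constant, rescaling $m$ in \eqref{eq:1d} turns the second part of Theorem~\ref{thm:main} into
\[
R\le c\,R_{\pp}(\tau/c),\qquad T\ge1-c+c\,T_{\pp}(\tau/c).
\]
These are the values obtained by dividing a grid cell into a clear part and a uniformly overcast part. They are attained by the field which is overcast with probability $c$ and clear otherwise. Note that \eqref{eq:cover} concerns all directions. For clouds of finite height the cover typically grows towards the horizon, which is why we allow $c$ to depend on $\omega$.
\end{rem}

\begin{rem}
The case $\varpi=1$, $p\equiv1$, with the layer turned upside down, describes thermal radiation in a grey atmosphere in radiative equilibrium. Suppose that the atmosphere is transparent to sunlight and that the ground is black and isothermal and absorbs a solar flux $F$. Its temperature $\Theta$ is then determined by $\sigma_B\Theta^4\,T=F$, where $\sigma_B$ is the Stefan--Boltzmann constant. By Theorem~\ref{thm:main}, among all distributions of a given amount of absorber the horizontally uniform ones produce the strongest greenhouse effect.
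\end{rem}

\section{Rigidity of the Extremal Clouds}

In this section $c\equiv1$, so that $\nu=\mu$. We use Proposition~\ref{prop:formula} to identify the clouds for which the bias vanishes.

\begin{thm}[The case of equality]\label{thm:rigid}
Assume that $\varpi>0$ and that $p>0$ almost everywhere. If $R=R_{\pp}(\tau)$ or $T=T_{\pp}(\tau)$, then the cloud field is plane-parallel.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:1d} the weights in \eqref{eq:formR} and \eqref{eq:formT} are strictly positive. Either equality therefore gives $\D=0$ for almost every $(m,\omega)$. At such points $\D_{\rm sc}=\D_{\rm ex}=0$.

\emph{Step 1: the rearranged radiance equals $J$.} For almost every $\omega$ we have
\[
I^*(m,\omega)=a+\mu^{-1}(KU-U)(m,\omega)
\]
for almost every $m$. By right-continuity this holds for all $m\in(0,\tau)$. Hence $I^*(\cdot,\omega)$ is Lipschitz and solves $\mu\,\partial_mI^*=KI^*-I^*$. Its value at $0$ is $a$, and by \eqref{eq:total} its value at $\tau$ is $b$. By \eqref{eq:ab} it satisfies the boundary conditions in \eqref{eq:1d}. Uniqueness gives $I^*(\cdot,\omega)=J(\cdot,\omega)$ and $b(\omega)=J(\tau,\omega)$ for almost every $\omega$.

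For such $\omega$ the function $J(\cdot,\omega)$ is continuous and strictly decreasing. We may thus write
\[
I(\cdot,\omega)=J(\rho_\omega,\omega)\quad M\text{-almost everywhere},
\]
where the distribution of $\rho_\omega$ under $M$ is Lebesgue measure on $(0,\tau)$. Up to $M$-null sets, the only function giving equality in \eqref{eq:bathtub} is then $\one_{\{\rho_\omega<m\}}$.

\emph{Step 2: all directions order the material in the same way.} Choose a direction $\omega_1$ as in Step~1 such that $\D_{\rm sc}(m,\omega_1)=0$ for all $m$ in a countable dense subset of $(0,\tau)$, and put $\rho:=\rho_{\omega_1}$. For these $m$ and almost every $\omega'$ the bracket in \eqref{eq:Dsc} vanishes, because $p>0$ almost everywhere. By Step~1 this means that $\{\rho<m\}=\{\rho_{\omega'}<m\}$ up to $M$-null sets. Hence $\rho_{\omega'}=\rho$ $M$-almost everywhere, for almost every $\omega'$. By Fubini's theorem and \eqref{eq:1d}, for almost every $\omega$,
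\begin{equation}\label{eq:auto}
I=J(\rho,\omega),\qquad KI-I=\mu\,J'(\rho,\omega)\qquad M\text{-almost everywhere}.
\end{equation}

\emph{Step 3: all parallel rays have the same optical length.} Fix $\omega$ with $\mu>0$ for which the conclusions above hold and $\D(m,\omega)=0$ for almost every $m$. Define a continuous negative function $g$ on $[J(\tau,\omega),1]$ by $g(J(m,\omega)):=J'(m,\omega)$. By \eqref{eq:auto}, along almost every ray
\[
\partial_zI^\sharp=\sigma^\sharp\,g(I^\sharp)\ \text{ a.e. on }\{\sigma^\sharp>0\},\qquad \partial_zI^\sharp=0\ \text{ a.e. elsewhere}.
\]
In particular $I^\sharp$ is non-increasing, with initial value $1$.

For $c\equiv1$ and $\mu>0$, formula \eqref{eq:Dex} reads $\D_{\rm ex}=\mu\,\E(I(\cdot,H,\omega)-J(m,\omega))_+$. Letting $m\to\tau$ we get $I(\cdot,H,\omega)\le J(\tau,\omega)$ almost surely. The mean of the left-hand side is $b=J(\tau,\omega)$, so equality holds almost surely. We can now separate variables along the ray:
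\[
t_\omega=\int_0^H\frac{\partial_zI^\sharp}{g(I^\sharp)}\,dz=\int_{J(\tau,\omega)}^{1}\frac{dy}{|g(y)|}=\tau .
\]
Thus $t_\omega=\tau$ almost surely for almost every $\omega$, and Lemma~\ref{lem:xray} in the Appendix concludes the proof.
\end{proof}

\section{Collimated Illumination}

Theorem~\ref{thm:main} concerns the average of the beam albedo \eqref{eq:beam} over the directions of incidence. We finally show that it does not hold for any single direction.

\begin{thm}[No comparison at a fixed solar angle]\label{thm:beam}
Let $\varpi=1$. Assume that $p$ is continuous and positive and that $p(s)>p(-s)$ for $0<s\le1$. For every downward direction $\omega_0$ there is a smooth, positive, periodic cloud field whose beam albedo $r(\omega_0)$ is strictly larger than that of the uniform slab with the same mean optical depth.
\end{thm}

The assumptions hold for the Henyey--Greenstein functions $p(s)=(1-g^2)(1+g^2-2gs)^{-3/2}$ with $0<g<1$.

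\begin{proof}
Let $\mu_0>0$ be the vertical component of $\omega_0$. After a horizontal rotation, $v(\omega_0)=(v_0,0)$ with $v_0\ge0$. We take $H=1$, $X=\R^2/\mathbb{Z}^2$ and
\[
\sigma(x,z)=\varepsilon\Big(1+\tfrac12\cos2\pi(x_1-\lambda z)\Big),\qquad \lambda:=v_0+N,
\]
where $N\ge1$ is an integer and $0<\varepsilon<1/4$. Then $\tau=\varepsilon$. With $\sinc y:=\sin(\pi y)/(\pi y)$ and $v=(v_1,v_2)$, a direct integration gives
\begin{equation}\label{eq:slant}
t_\omega(\xi)=\varepsilon\Big(1+\tfrac12\sinc(v_1-\lambda)\cos\big(2\pi\xi_1+\pi(v_1-\lambda)\big)\Big).
\end{equation}
In particular $t_{\omega_0}\equiv\varepsilon$. Quantities belonging to the uniform slab $\bar\sigma=\varepsilon$ carry a bar. Constants may depend on $p$ and $\omega_0$.

\emph{Step 1: expansion in $\varepsilon$.} Put
\[
h:=\one_{\{\mu>0\}},\qquad \theta(\omega):=\min\{1,2\varepsilon/|\mu|\},\qquad \ell:=\varepsilon\log(1/\varepsilon),
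\]
so that $\int\theta\,d\omega\le C\ell$. By \eqref{eq:duhamel} we have $|I-h|\le\theta$. Hence $KI=S_0+S_1$, where $S_0:=Kh$ depends on $\omega$ only and $S_1:=K(I-h)$ satisfies $|S_1|\le C\ell$. We split $I=I_0+I_1$, where $I_0$ is given by \eqref{eq:duhamel} with $S=S_0$. The remainder $I_1$ has source $S_1$ and zero incoming values, so $|I_1|\le C\ell\theta$.

The outgoing value of $I_0$ on a ray is $S_0+(h-S_0)e^{-t_\omega/|\mu|}$. Integrating the equation for $I_0$ along the rays we therefore find
\[
\int I_0(\cdot,\omega)\,dM=\varepsilon S_0+|\mu|\,(h-S_0)\big(1-\E e^{-t_\omega/|\mu|}\big).
\]
The same statements hold for the uniform slab, with $t_\omega$ replaced by $\varepsilon$. It follows that
\begin{equation}\label{eq:Y}
Y(\omega):=\int I(\cdot,\omega)\,dM-\int\bar I(\cdot,\omega)\,d\bar M=-(h-S_0)\,\Gamma+O(\varepsilon\ell\theta),
\end{equation}
where
\[
\Gamma(\omega):=|\mu|\,\big(\E e^{-t_\omega/|\mu|}-e^{-\varepsilon/|\mu|}\big).
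\]

Now consider the direction $-\omega_0$. Since $t_{\omega_0}\equiv\varepsilon$, the outgoing values of $I_0$ and $\bar I_0$ coincide. In the formula for $I_1$ the exponential factor is $1+O(\varepsilon)$, so
\[
\mu_0\,\E I_1(\cdot,0,-\omega_0)=\int S_1(\cdot,-\omega_0)\,dM+O(\varepsilon^2\ell),
\]
and likewise for $\bar I_1$. The measures $M$ and $\bar M$ have the same total mass. Hence
\[
\mu_0\big(r(\omega_0)-\bar r(\omega_0)\big)=KY(-\omega_0)+O(\varepsilon^2\ell).
\]
The function $\Gamma$ is even. Because $K1=1$, the function $h-S_0$ is odd, and for $\mu>0$ it equals $\beta:=K(1-h)\in[\frac12\min p,1]$. Inserting \eqref{eq:Y} we arrive at
\begin{equation}\label{eq:expansion}
\mu_0\big(r(\omega_0)-\bar r(\omega_0)\big)=\int_{\mu>0}\big[p(\omega_0\cdot\omega)-p(-\omega_0\cdot\omega)\big]\,\beta\,\Gamma\,d\omega+O(\varepsilon\ell^2).
\end{equation}

By \eqref{eq:slant} and Taylor's formula,
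\[
0\le\frac{\Gamma}{\varepsilon^2}\le\frac{\E(t_\omega-\varepsilon)^2}{2\varepsilon^2|\mu|}=\frac{\sinc^2(v_1-\lambda)}{16|\mu|},
\]
and $\Gamma/\varepsilon^2$ converges pointwise to this upper bound as $\varepsilon\to0$. On the downward hemisphere $\mu=(1+|v|^2)^{-1/2}$ and $d\omega=\mu^3\,dv/(4\pi)$, so the upper bound is integrable. Since $\varepsilon\ell^2=o(\varepsilon^2)$, dominated convergence in \eqref{eq:expansion} yields
\begin{equation}\label{eq:limit}
\lim_{\varepsilon\to0}\frac{r(\omega_0)-\bar r(\omega_0)}{\varepsilon^2}
=\frac1{64\pi\mu_0}\int_{\R^2}\big[p(\omega_0\cdot\omega)-p(-\omega_0\cdot\omega)\big]\,\beta\,\frac{\sinc^2(v_1-\lambda)}{1+|v|^2}\,dv .
\end{equation}

\emph{Step 2: choice of $N$.} We have
\[
\omega_0\cdot\omega=\frac{\mu_0\,(1+v_0v_1)}{\sqrt{1+|v|^2}} .
\]
If $v_0=0$, the integrand in \eqref{eq:limit} is positive almost everywhere and any $N$ will do.

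Let $v_0>0$. The integrand is non-negative for $v_1\ge0$. On the rectangle $|v_1-\lambda|\le\frac12$, $|v_2|\le\lambda$, which has area $2\lambda$, we have
\[
1+|v|^2\le5\lambda^2,\qquad \omega_0\cdot\omega\ge\mu_0v_0/5,\qquad \sinc^2(v_1-\lambda)\ge4/\pi^2 .
\]
By the assumptions on $p$, this rectangle contributes at least $\kappa/\lambda$ to the integral, with $\kappa>0$ independent of $N$. After integration in $v_2$, the contribution of the half-plane $v_1<0$ is bounded in absolute value by
\[
C\int_0^\infty\frac{dy}{(\lambda+y)^2\sqrt{1+y^2}}\le C\,\frac{\log(2+\lambda)}{\lambda^2}.
\]
Hence \eqref{eq:limit} is positive for large $N$. We fix such an $N$ and then take $\varepsilon$ small.
\end{proof}

\begin{rem}
The cloud in this proof has the same optical length along every solar ray, so it intercepts exactly as much direct light as the uniform slab. Its tilted bands shade the light which has already been scattered. In a forward scattering medium most of that light still travels away from the sun, and the net effect of the additional second collisions is to send more of it upwards. By Theorem~\ref{thm:rigid}, the gain at $\omega_0$ is outweighed by losses at other angles of incidence.
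\end{rem}

\appendix
\section{Cloud fields with constant slant optical depth}

We prove the fact used at the end of Theorem~\ref{thm:rigid}. It is a form of the injectivity of the X-ray transform, for functions which do not decay horizontally.

\begin{lem}\label{lem:xray}
If $t_\omega=\tau$ almost surely for almost every $\omega$, then the cloud field is plane-parallel.
\end{lem}

\begin{proof}
By the invariance of $\Pb$ and Fubini's theorem, almost every realization $\sigma_\xi$ is integrable on bounded subsets of $\R^2\times[0,H]$ and satisfies
\[
\int_0^H\sigma_\xi(x+zv,z)\,dz=\tau\quad\text{for almost every }(x,v)\in\R^2\times\R^2 .
\]
Fix such a realization. For $\zeta\in C_c^\infty(\R^2)$ and almost every $v$ we obtain
\[
\int_0^H\!\!\int_{\R^2}\sigma_\xi(x,z)\,\zeta(x-zv)\,dx\,dz=\tau\int_{\R^2}\zeta\,dx .
\]
The left-hand side is a smooth function of $v$, so the identity holds for all $v$.

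Let $Q_n(x):=\int_0^Hz^n\sigma_\xi(x,z)\,dz$. Taking $v=0$ gives $Q_0=\tau$ almost everywhere. Differentiating $n\ge1$ times at $v=0$ shows that all distributional derivatives of $Q_n$ of order $n$ vanish. Thus $Q_n$ is a polynomial, and it is constant because $0\le Q_n\le H^n\tau$. An integrable function on $[0,H]$ is determined by its moments. Hence $\sigma_\xi(x,\cdot)$ is the same function for almost every $x$, and its integral is $\tau$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAC} G.~Alberti, L.~Ambrosio and X.~Cabr\'e. On a long-standing conjecture of E.~De~Giorgi: symmetry in 3D for general nonlinearities and a local minimality property. \emph{Acta Appl. Math.} 65 (2001), 9--33.

\bibitem{ALT} A.~Alvino, P.-L.~Lions and G.~Trombetti. Comparison results for elliptic and parabolic equations via Schwarz symmetrization. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7 (1990), 37--65.

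\bibitem{Bandle} C.~Bandle. On symmetrizations in parabolic equations. \emph{J. Analyse Math.} 30 (1976), 98--112.

\bibitem{Barker} H.~W.~Barker. A parameterization for computing grid-averaged solar fluxes for inhomogeneous marine boundary layer clouds. Part I. \emph{J. Atmos. Sci.} 53 (1996), 2289--2303.

\bibitem{CEF} X.~Cabr\'e, I.~U.~Erneta and J.-C.~Felipe-Navarro. A Weierstrass extremal field theory for the fractional Laplacian. arXiv:2211.16536.

\bibitem{Cahalan1} R.~F.~Cahalan, W.~Ridgway, W.~J.~Wiscombe, T.~L.~Bell and J.~B.~Snider. The albedo of fractal stratocumulus clouds. \emph{J. Atmos. Sci.} 51 (1994), 2434--2455.

\bibitem{Cahalan2} R.~F.~Cahalan, W.~Ridgway, W.~J.~Wiscombe, S.~Gollmer and Harshvardhan. Independent pixel and Monte Carlo estimates of stratocumulus albedo. \emph{J. Atmos. Sci.} 51 (1994), 3776--3790.

\bibitem{Case} K.~M.~Case. Transfer problems and the reciprocity principle. \emph{Rev. Mod. Phys.} 29 (1957), 651--663.

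\bibitem{Chandra} S.~Chandrasekhar. \emph{Radiative Transfer}. Oxford University Press, 1950.

\bibitem{DGLSA} A.~Davis, P.~Gabriel, S.~Lovejoy, D.~Schertzer and G.~L.~Austin. Discrete angle radiative transfer 3. Numerical results and meteorological applications. \emph{J. Geophys. Res.} 95 (1990), 11729--11742.

\bibitem{DM01} A.~B.~Davis and A.~Marshak. Multiple scattering in clouds: insights from three-dimensional diffusion/P$_1$ theory. \emph{Nucl. Sci. Eng.} 137 (2001), 251--280.

\bibitem{DM04} A.~B.~Davis and A.~Marshak. Photon propagation in heterogeneous optical media with spatial correlations: enhanced mean-free-paths and wider-than-exponential free-path distributions. \emph{J. Quant. Spectrosc. Radiat. Transfer} 84 (2004), 3--34.

\bibitem{DM10} A.~B.~Davis and A.~Marshak. Solar radiation transport in the cloudy atmosphere: a 3D perspective on observations and climate impacts. \emph{Rep. Prog. Phys.} 73 (2010), 026801.

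\bibitem{DumasGolse} L.~Dumas and F.~Golse. Homogenization of transport equations. \emph{SIAM J. Appl. Math.} 60 (2000), 1447--1470.

\bibitem{Larmier} C.~Larmier, A.~Zoia, F.~Malvagi, E.~Dumonteil and A.~Mazzolo. Monte Carlo particle transport in random media: the effects of mixing statistics. arXiv:1702.00049.

\bibitem{LiebLoss} E.~H.~Lieb and M.~Loss. \emph{Analysis}, second edition. American Mathematical Society, 2001.

\bibitem{McKeeCox} T.~B.~McKee and S.~K.~Cox. Scattering of visible radiation by finite clouds. \emph{J. Atmos. Sci.} 31 (1974), 1885--1892.

\bibitem{Pomraning} G.~C.~Pomraning. \emph{Linear Kinetic Theory and Particle Transport in Stochastic Mixtures}. World Scientific, 1991.

\bibitem{Singer} C.~E.~Singer, I.~Lopez-Gomez, X.~Zhang and T.~Schneider. Top-of-atmosphere albedo bias from neglecting three-dimensional cloud radiative effects. \emph{J. Atmos. Sci.} 78 (2021).

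\bibitem{Talenti} G.~Talenti. Elliptic equations and rearrangements. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 3 (1976), 697--718.

\bibitem{VV} J.~L.~V\'azquez and B.~Volzone. Symmetrization for linear and nonlinear fractional parabolic equations of porous medium type. \emph{J. Math. Pures Appl.} 101 (2014), 553--582.

\end{thebibliography}

\end{document}
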